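\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\hs}[1]{\| #1\|_{\mathrm{HS}}}
\newcommand{\op}[1]{\| #1\|_{\mathrm{op}}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The Hurst parameter in additive noise]{A short proof of the optimal rate for the Hurst parameter in additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fractional Brownian motion with Hurst index $H\in(0,1)$ is observed on a grid of mesh $1/n$, in Gaussian noise of fixed size. Szymanski showed that a pre-averaged Whittle estimator of $H$ is asymptotically normal at rate $n^{-1/(4H+2)}$ and that this rate is minimax. We give a short, self-contained proof of both statements, with the same estimator, hypotheses and variance. The central limit theorem comes from one estimate on the Dirichlet kernel and from Fatou's lemma. The lower bound comes from a direct bound on the Fisher information. Neither trace theorems for products of Toeplitz matrices nor wavelets are needed.
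\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}

Let $W^H$ be a standard fractional Brownian motion and let $(\xi_j)$ be i.i.d.\ standard Gaussian variables, independent of $W^H$. The data are
\begin{equation}\label{eq:model}
Z_j=\sigma W^H_{j/n}+\tau\xi_j,\qquad 0\le j\le n,
\end{equation}
where $\tau>0$ is known and $(H,\sigma)$ is to be estimated. We use $W^H$ only through the spectral form of its covariance \cite[Proposition 7.2.8]{ST94}: with $c_H=\Gamma(2H+1)\sin(\pi H)$,
\begin{equation}\label{eq:cov}
\Cov(W^H_s,W^H_t)=\frac{c_H}{2\pi}\int_\RR (e^{isx}-1)(e^{-itx}-1)\,|x|^{-1-2H}\,dx .
\end{equation}

\subsection{Main results and organization of the paper}

The main result of Szymanski \cite[Theorems 5 and 6]{Sz22} has two halves. A two-step Whittle estimator satisfies a central limit theorem at rate $n^{-1/(4H+2)}$ for $H$ and $n^{-1/(4H+2)}\log n$ for $\sigma$, and these rates cannot be improved. We state the two halves in Section~\ref{sec:slow} and prove them in Sections~\ref{sec:clt} and~\ref{sec:lower}. The statements belong to \cite{Sz22}. Our contribution is the proof, which uses only \eqref{eq:cov} and textbook facts, and rests on three observations.

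\begin{enumerate}
\item Let $g$ be the spectral density of the pre-averaged increments and $P$ the projection on $N$ consecutive Fourier modes. Then $g^{-1/2}Pg^{1/2}$ is close to $P$ in Hilbert--Schmidt norm. One double integral measures the difference, and it yields the bias, the variance and the normal limit of the score.
\item The periodogram divided by $g$ is a positive measure that converges to the uniform one. Fatou's lemma then gives consistency on the whole parameter set, including the part where the limiting contrast is infinite.
\item The Fisher information of \eqref{eq:model} is at most a weighted count of the frequencies visible above the noise. This count is of order $n^{1/(2H+1)}$.
\end{enumerate}

The same lemmas also cover the small-noise regime of \cite{Sz22}. This complement is stated in Section~\ref{sec:fast} and proved in Section~\ref{sec:fastproof}. The main result does not depend on it.

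\subsection{Relation to other works}

Gloter and Hoffmann \cite{GH07} found the rate for $H>1/2$. Their lower bound expands $W^H$ in wavelets and transforms the underlying probability space. The lower bounds of \cite{Sz22} and, for rough volatility, of \cite{CHLRS} extend that construction. We keep essentially their pair of hypotheses and dispense with the construction.

The central limit theorem in \cite{Sz22} follows Fukasawa, Takabatake and Westphal \cite{FTW19}. It imports an array version of the Fox--Taqqu trace theorem \cite{FT87} and decay estimates for Fourier coefficients. It then uses a uniform law of large numbers, a separate study of four outer regions of the parameter set, and a convergence rate for the pre-averaged spectral densities. None of these steps appears below. We do keep the rescaling of \cite{FTW19} and the random rounding argument of \cite{Sz22}.

Szymanski and Takabatake \cite{SzT23} later proved local asymptotic normality (LAN) for \eqref{eq:model} and built a different, efficient estimator. Their analysis of the exact likelihood gives sharp constants, which we do not recover. Related LAN results are in \cite{BF18,CK23,CM25}.

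Our tools have precedents. Comparing a normalised periodogram with that of white noise is Bartlett's approximation. For its use with long memory and for related approximations of quadratic forms, see \cite{GS90,BGK07,GK13}; for a recent quantitative limit theorem, see \cite{BBE26}. Consistency by compactness and semicontinuity goes back to Wald \cite{Wa49} and, for Whittle estimators, to Hannan \cite{Ha73}. Lower bounds drawn directly from Gaussian covariance matrices appear for other models in \cite{MS10,CDM22}. The function $|u_x|^2$ of Section~\ref{sec:lower} is the ridge leverage function of Avron {\it et al.} \cite{AKM17}, and bounding it with a smooth window is their idea.

\section{Non-vanishing noise}\label{sec:slow}

\subsection{Presentation of the model}

The parameter lies in $\Theta=[H_-,H_+]\times[\sigma_-,\sigma_+]\subset(0,1)\times(0,\infty)$, and $\PP^n_{H,\sigma}$ is the law of the data. We fix an interior point $(H_0,\sigma_0)$ and take all stochastic limits under $\PP^n_{H_0,\sigma_0}$. Write
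\[
\av F=\frac1{2\pi}\int_{-\pi}^{\pi}F(\lambda)\,d\lambda,\qquad l(\lambda)=2(1-\cos\lambda).
\]
A stationary sequence has spectral density $g$ if its covariance at lag $j$ is $\av{e^{ij\lambda}g}$. The constants $c,C>0$, and those implied by $\asymp$, do not depend on $n$, $\lambda$, $H\in[H_-,H_+]$ or the block length $k$ below.

\subsection{Construction of the estimator}

For a block length $k$, let $N=\lfloor n/k\rfloor-1$; only $N\sim n/k$ will matter. The increments of the block means and their periodogram are
\[
Y_t=\frac1k\sum_{j=0}^{k-1}\big(Z_{tk+j}-Z_{(t-1)k+j}\big),\quad 1\le t\le N,
\qquad I(\lambda)=\frac1N\Big|\sum_{t=1}^NY_te^{it\lambda}\Big|^2 .
\]
Put $w_k(x)=|k^{-1}\sum_{j=0}^{k-1}e^{ijx/k}|^2$ and $w_\infty(x)=|\int_0^1e^{iux}du|^2$. Folding \eqref{eq:cov} onto $[-\pi,\pi]$ shows that $Y$ has spectral density $\nu^2f_{H,k}+\tau^2l/k$, where $\nu=\sigma(k/n)^H$ and
\begin{equation}\label{eq:f}
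f_{H,k}(\lambda)=c_H\,l(\lambda)\sum_{j\in\mathbb Z}\frac{w_k(\lambda+2\pi j)}{|\lambda+2\pi j|^{1+2H}} .
\end{equation}
This formula also defines $f_{H,\infty}$. Given $h\in[H_-,H_+]$, let $(\widehat H,\widehat\nu)$ be any measurable minimiser of the Whittle contrast
\begin{equation}\label{eq:contrast}
\tfrac12\av{\log g+I/g},\qquad g=\nu^2f_{H,k}+\tau^2l/k,
\end{equation}
over $(H,\nu)\in[H_-,h]\times[\sigma_-(k/n)^{H_+},\sigma_+(k/n)^{H_-}]$. Set $\widehat\sigma=\widehat\nu(n/k)^{\widehat H}$. We call $(\widehat H,\widehat\sigma)$ the estimator \emph{tuned by} $(k,h)$.

Let $k_n(h)=\lfloor n^{2h/(2h+1)}\rfloor$. The pilot $\widehat H^{\mathrm{pil}}_n$ is the estimator of $H$ tuned by $(k_n(H_+),H_+)$, and we put $v_n=n^{1/(4H_++2)}$. Any other estimator and rate for which $v_n(\widehat H^{\mathrm{pil}}_n-H_0)$ is tight would do. Take numbers $q_n>0$, integers $m_n\ge1$, and a variable $\eta$ uniform on $[0,1]$ and independent of the data. Define
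\[
h_n(x,u)=H_-+\frac{H_+-H_-}{m_n}\Big\lceil m_n\frac{x-H_-+q_n}{H_+-H_-}+u\Big\rceil,
\qquad \widehat h_n=h_n(\widehat H^{\mathrm{pil}}_n,\eta).
\]
The final estimator $(\widehat H^{\mathrm{opt}}_n,\widehat\sigma^{\mathrm{opt}}_n)$ is the one tuned by $(k_n(\widehat h_n),\widehat h_n)$. Its value is arbitrary on the event $\widehat h_n\notin[H_-,H_+]$, whose probability will tend to $0$.

For $\varepsilon\ge0$, write $f=f_{H_0,\infty}$, $\dot f=\partial_Hf_{H_0,\infty}$ and $g=\sigma_0^2f+\varepsilon l$, and set
\begin{equation}\label{eq:V}
V(\varepsilon)=\frac{2}{\sigma_0^4}\,
\frac{\av{f^2/g^2}}{\av{f^2/g^2}\av{\dot f^2/g^2}-\av{f\dot f/g^2}^2}.
\end{equation}

\begin{theorem}[{\cite[Theorem 5]{Sz22}}]\label{thm:clt}
Assume that $q_n\log n\to\delta^*\in(0,\infty)$, $m_n/\log n\to\infty$ and $m_n/v_n\to0$. Let $\gamma^*=\exp(-2\delta^*/(2H_0+1))$. Then, in distribution,
\[
n^{1/(4H_0+2)}\Big(\widehat H^{\mathrm{opt}}_n-H_0,\ \frac{\widehat\sigma^{\mathrm{opt}}_n-\sigma_0}{\log n}\Big)
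\longrightarrow(\gamma^*)^{-1/(4H_0+2)}\Big(X,\ \frac{\sigma_0X}{2H_0+1}\Big),
\]
where $X\sim\mathcal N(0,V(\gamma^*\tau^2))$.
\end{theorem}

\subsection{Optimality}

\begin{theorem}[{\cite[Theorem 6]{Sz22}}]\label{thm:lower}
There is $c>0$ such that
\begin{align*}
\liminf_{n\to\infty}\ \inf_{\widehat H}\sup_{(H,\sigma)\in\Theta}
\PP^n_{H,\sigma}\big(|\widehat H-H|\ge c\,n^{-1/(4H+2)}\big)&\ge\tfrac14,\\
\liminf_{n\to\infty}\ \inf_{\widehat\sigma}\sup_{(H,\sigma)\in\Theta}
\PP^n_{H,\sigma}\big(|\widehat\sigma-\sigma|\ge c\,n^{-1/(4H+2)}\log n\big)&\ge\tfrac14,
\end{align*}
where the infima run over all estimators.
\end{theorem}

\section{Fast decaying noise}\label{sec:fast}

In this section and in Section~\ref{sec:fastproof} only, the data $Y_1,\dots,Y_n$ form a centred stationary Gaussian sequence with spectral density $\sigma^2n^{-2\gamma(H)}f_H+\tau_n^2l$, where $n^{\gamma(H_+)}\tau_n$ is bounded. We assume the following.
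\begin{itemize}
\item The function $f_H(\lambda)$ is even in $\lambda$ and $C^2$ in $(H,\lambda)$ for $\lambda\ne0$. For a continuous, strictly increasing $\alpha:[H_-,H_+]\to(-1,1)$ and every $\delta>0$,
\[
f_H\asymp|\lambda|^{-\alpha(H)},\qquad
|\lambda\partial_\lambda f_H|+|\partial_Hf_H|+|\partial_H^2f_H|\le C_\delta|\lambda|^{-\delta}f_H .
\]
\item The function $b=\partial_H\log f_{H_0}$ is not constant.
\item The function $l$ is even and Lipschitz, with $0\le l\le C\lambda^2$.
\item The function $\gamma$ is strictly increasing and $C^2$.
\end{itemize}
The Lipschitz condition on $l$ and the second derivative of $\gamma$ are not among the hypotheses of \cite{Sz22}, although the proofs there take these derivatives. The condition on $b$ says that the variance below is finite.

Let $(\widehat H,\widehat\nu)$ minimise \eqref{eq:contrast}, with $N=n$ and $g=\nu^2f_H+\tau_n^2l$, over $[H_-,H_+]\times[\sigma_-n^{-\gamma(H_+)},\sigma_+n^{-\gamma(H_-)}]$. Put $\widehat\sigma=\widehat\nu\,n^{\gamma(\widehat H)}$ and
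\[
\mathcal J=\begin{pmatrix}\av{b^2}/2&\av b\\ \av b&2\end{pmatrix}.
\]

\begin{theorem}[{cf.\ \cite[Theorems 1 and 3]{Sz22}}]\label{thm:fast}
{\rm(i)} With $X\sim\mathcal N\big(0,2/(\av{b^2}-\av b^2)\big)$,
\[
\sqrt n\Big(\widehat H-H_0,\ \frac{\widehat\sigma-\sigma_0}{\log n}\Big)\longrightarrow\big(X,\ \sigma_0\gamma'(H_0)X\big)\quad\text{in distribution.}
\]
{\rm(ii)} There are random vectors $S_n\to\mathcal N(0,\mathcal J)$ such that, whenever
\[
\sqrt n\Big(H_n-H_0,\ \frac{\sigma_n-\sigma_0}{\sigma_0}-\gamma'(H_0)(H_n-H_0)\log n\Big)\to w\in\RR^2,
\]
we have $\log(d\PP^n_{H_n,\sigma_n}/d\PP^n_{H_0,\sigma_0})=w^\top S_n-\frac12w^\top\mathcal Jw+o_\PP(1)$.
\end{theorem}

Part (ii) is the LAN property for the non-diagonal rate matrices of \cite{BF18,Sz22}.

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

\subsection{Outline of the proof}\label{sec:outline}

A single statement about deterministic tunings serves for both steps of the procedure.

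\begin{proposition}\label{prop:det}
Let $(k,h)$ be deterministic and depend on $n$ in such a way that
\[
k\to\infty,\qquad N\to\infty,\qquad \sqrt N(h-H_0)\to+\infty,\qquad
\varepsilon_n:=\frac{\tau^2}{n}\Big(\frac nk\Big)^{2H_0+1}\to\varepsilon\in[0,\infty).
\]
Then the estimator tuned by $(k,h)$ satisfies, in distribution,
\[
\sqrt N\Big(\widehat H-H_0,\ \frac{\widehat\sigma-\sigma_0}{\log N}\Big)\longrightarrow(X,\sigma_0X),\qquad X\sim\mathcal N(0,V(\varepsilon)).
\]
\end{proposition}

To prove it, multiply $Y$ by $(n/k)^{H_0}$, keeping the names $Y$ and $I$. Use the parameter $\vartheta=(H,s)$ with $s=\nu^2(n/k)^{2H_0}$, whose true value is $\vartheta_0=(H_0,\sigma_0^2)$. Put
\[
g_{n,\vartheta}=sf_{H,k}+\varepsilon_nl,\qquad g_n=g_{n,\vartheta_0},\qquad \av F_n=\av{FI/g_n}.
\]
Now $Y$ has spectral density $g_n$, and the contrast has changed only by an additive constant. So $\widehat\vartheta=(\widehat H,\widehat s)$ minimises
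\[
U_n(\vartheta)=\tfrac12\av{\log g_{n,\vartheta}}+\tfrac12\av{g_n/g_{n,\vartheta}}_n
\]
over a rectangle $\Theta_n$, the product of $[H_-,h]$ and an interval whose endpoints tend to $0$ and $\infty$. In particular, $\vartheta_0\in\Theta_n$ for large $n$, and
\begin{equation}\label{eq:interior}
\sqrt N\operatorname{dist}(\vartheta_0,\partial\Theta_n)\to\infty .
\end{equation}
We first bound $f_{H,k}$, and then show that the random mean $\av\cdot_n$ behaves like $\av\cdot$. The proposition and the theorem follow in turn.

\subsection{Properties of the pre-averaged data}

\begin{lemma}\label{lem:f}
The functions $f_{H,k}$, $\partial_Hf_{H,k}$ and $\partial_H^2f_{H,k}$ are jointly continuous in $(H,k,\lambda)\in[H_-,H_+]\times(\mathbb N\cup\{\infty\})\times(0,\pi]$. Moreover $\partial_H\log f_{H,k}=-2\log|\lambda|+O(1)$ and, for every $\delta>0$,
\[
f_{H,k}\asymp|\lambda|^{1-2H},\qquad
|\lambda\partial_\lambda f_{H,k}|+|\partial_Hf_{H,k}|+|\partial_H^2f_{H,k}|\le C_\delta|\lambda|^{-\delta}f_{H,k}.
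\]
\end{lemma}

\begin{proof}
The function $w_k(x)$ is an average of $\cos(ux)$ over points $u\in[-1,1]$, so $0\le w_k\le1$ and $|w_k'|\le1$. Hence the convergence of Riemann sums $w_k\to w_\infty$ is locally uniform. On $(0,\pi]$ we have $w_k(\lambda)=l(\lambda)/(k^2l(\lambda/k))\ge l(\lambda)/\lambda^2\ge4/\pi^2$. By \eqref{eq:f}, on this interval $f_{H,k}=\lambda^{1-2H}a$, where
\[
a=c_H\frac{l(\lambda)}{\lambda^2}\Big(w_k(\lambda)+\sum_{j\ne0}w_k(\lambda+2\pi j)\,y_j^{1+2H}\Big),
\qquad y_j=\frac{\lambda}{|\lambda+2\pi j|}.
\]
Both $y_j$ and $|\partial_\lambda y_j|$ are at most $1/|j|$. So the $j$th term and its derivatives $\partial_\lambda$, $\partial_H$, $\partial_H^2$ are bounded by $C|j|^{-1-H_-}$. Therefore $a$ and these three derivatives are bounded and jointly continuous, and $a\ge c$. All the claims follow from the product rule.
\end{proof}

From now on $\alpha=2H_0-1$ and $r=(1-|\alpha|)/10$. By Lemma~\ref{lem:f},
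\begin{equation}\label{eq:g}
g_n(\lambda)\asymp|\lambda|^{-\alpha},\qquad |g_n'(\lambda)|\le C|\lambda|^{-\alpha-1-r}.
\end{equation}
The next subsection uses nothing else about the even function $g_n$.

\subsection{Behaviour of the periodogram}

Let $D(x)=\sum_{t=1}^Ne^{itx}$.

\begin{lemma}\label{lem:kernel}
We have
\[
\Delta_n:=\int_{-\pi}^\pi\!\int_{-\pi}^\pi|D(\lambda-\mu)|^2\,\Big|\frac{g_n(\mu)}{g_n(\lambda)}-1\Big|\,|\lambda|^{-2r}\,d\mu\,d\lambda\le CN^{4r}=o(\sqrt N).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ and $\mu=t\lambda$ lie in $(0,\pi]$. Both $\lambda-\mu$ and $\lambda+\mu$ are at distance at least $|\lambda-\mu|$ from $2\pi\mathbb Z$, so
\[
|D(\lambda\pm\mu)|^2\le\min\big(N,\pi/|\lambda-\mu|\big)^2\le CN^{4r}\lambda^{4r-2}|t-1|^{4r-2}.
\]
By \eqref{eq:g}, with the mean value theorem when $1/2\le t\le2$,
\[
|g_n(\mu)/g_n(\lambda)-1|\le C\lambda^{-r}\min(1,|t-1|)\,(1+t^{-\alpha}).
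\]
Since $g_n$ is even and $d\mu=\lambda\,dt$, we obtain
\[
\Delta_n\le CN^{4r}\int_0^\pi\lambda^{r-1}d\lambda\int_0^\infty|t-1|^{4r-2}\min(1,|t-1|)\,(1+t^{-\alpha})\,dt .
\]
The last integrand is $O(t^{-|\alpha|})$ at $0$, $O(|t-1|^{4r-1})$ at $1$ and $O(t^{-1-6r})$ at infinity, so both integrals are finite. Finally, $4r\le2/5$.
\end{proof}

\begin{lemma}\label{lem:clt}
Let $\psi_n$ be real even functions with $|\psi_n|\le C|\lambda|^{-r}$ and $\psi_n\to\psi$ almost everywhere. Then
\[
\sqrt N\big(\av{\psi_n}_n-\av{\psi_n}\big)\longrightarrow\mathcal N(0,2\av{\psi^2})\quad\text{in distribution.}
\]
\end{lemma}

\begin{proof}
We identify a function with the operator of multiplication by it. Let $E:\mathbb C^N\to L^2(d\lambda/2\pi)$ be the isometry $Ex=\sum_tx_te^{it\lambda}$. The projection $P=EE^*$ has kernel $D(\lambda-\mu)$, and $T(\varphi)=E^*\varphi E$ is the Toeplitz matrix of $\varphi\in L^1$. With $G=g_n^{1/2}E$, the vector $Y$ has covariance $T(g_n)=G^*G$. Diagonalising the quadratic form gives, in law,
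\begin{equation}\label{eq:chi}
N\av{\psi_n}_n=Y^\top T(\psi_n/g_n)Y=\sum\nolimits_j\kappa_j\zeta_j^2 .
\end{equation}
Here the $\zeta_j$ are i.i.d.\ standard Gaussian, and the $\kappa_j$ are the nonzero eigenvalues of the finite-rank self-adjoint operator
\[
A=G\,T(\psi_n/g_n)\,G^*=B^*\psi_nB,\qquad B=g_n^{-1/2}Pg_n^{1/2}.
\]

\emph{The mean.} We have $N\,\EE I(\lambda)=\av{|D(\lambda-\cdot)|^2g_n}$ and $\av{|D|^2}=N$. Hence the mean of \eqref{eq:chi} differs from $N\av{\psi_n}$ by at most $C\Delta_n=o(\sqrt N)$.

\emph{Comparison with white noise.} The operator $R=B-P$ has kernel
\[
D(\lambda-\mu)\big(\sqrt{g_n(\mu)/g_n(\lambda)}-1\big).
\]
Since $(\sqrt x-1)^2\le|x-1|$, we get $\hs R^2+\hs{\psi_nR}^2\le C\Delta_n$. Expanding $A=(P+R)^*\psi_n(P+R)$ then gives
\begin{equation}\label{eq:compare}
\hs{A-P\psi_nP}\le2\hs{\psi_nR}+\hs R\hs{\psi_nR}=o(\sqrt N).
\end{equation}

\emph{White noise.} The operator $P\psi_nP$ has the same norms as $T(\psi_n)$. For a unit vector $x$ we have $\av{|Ex|^2}=1$ and $|Ex|^2\le N$. So Jensen's inequality gives $\av{\psi_n|Ex|^2}^4\le N\av{\psi_n^4}\le CN$. Also $\psi_n\to\psi$ in $L^2$, by dominated convergence. With Parseval's identity, these two facts give
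\begin{equation}\label{eq:white}
\op{T(\psi_n)}\le CN^{1/4},\qquad
\frac{\hs{T(\psi_n)}^2}N=\sum_{|j|<N}\Big(1-\frac{|j|}N\Big)|\av{e^{ij\lambda}\psi_n}|^2\to\av{\psi^2}.
\end{equation}

By \eqref{eq:compare} and \eqref{eq:white}, $\max_j|\kappa_j|=o(\sqrt N)$ and $N^{-1}\sum_j\kappa_j^2\to\av{\psi^2}$. Lyapunov's theorem now applies to $N^{-1/2}\sum_j\kappa_j(\zeta_j^2-1)$.
\end{proof}

\begin{lemma}\label{lem:fatou}
Every subsequence of the integers has a further subsequence along which the following holds almost surely. For all even functions $F_n,F$, continuous on $(0,\pi]$, such that $F_n\to F$ locally uniformly on $(0,\pi]$:
\begin{itemize}
\item[(a)] if $F_n\ge0$, then $\liminf\av{F_n}_n\ge\av F$;
\item[(b)] if $|F_n|\le C|\lambda|^{-r}$, then $\av{F_n}_n\to\av F$.
\end{itemize}
The null set does not depend on the functions, which may therefore be random.
\end{lemma}

\begin{proof}
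By Lemma~\ref{lem:clt} and a diagonal extraction, we may assume that almost surely $\av\psi_n\to\av\psi$ for $\psi=|\lambda|^{-r}$ and for $\psi=\cos j\lambda$, $j\ge0$. As $\av\cdot_n$ is positive, this extends by uniform approximation to all even continuous $\psi$. For (a), take an even continuous $0\le\chi\le1$ vanishing near $0$. Then $\av{F_n}_n\ge\av{\chi F_n}_n\to\av{\chi F}$, and we let $\chi\uparrow1$. For (b), apply (a) to $C|\lambda|^{-r}\pm F_n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:det}}\label{sec:det}

Let $f,\dot f,g$ be as in \eqref{eq:V}, and put
\[
\Psi=(\sigma_0^2\dot f/g,\ f/g)^\top,\qquad J=\tfrac12\av{\Psi\Psi^\top}.
\]
By Lemma~\ref{lem:f}, $\dot f/f$ is not constant. So $J$ is positive definite, and $(J^{-1})_{11}=V(\varepsilon)$. The first two steps show that, in probability,
\begin{equation}\label{eq:goal}
\widehat\vartheta\to\vartheta_0,\qquad \sup_{\vartheta\in[\vartheta_0,\widehat\vartheta]}|\nabla^2U_n(\vartheta)-J|\to0 .
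\end{equation}
By the subsequence criterion, it is enough to prove \eqref{eq:goal} along a subsequence given by Lemma~\ref{lem:fatou}, for a fixed outcome outside the null set.

\smallskip
\noindent\textbf{Step 1: consistency.} We separate the size of the fitted density from its shape:
\[
g_{n,\widehat\vartheta}=t_n\phi_n,\qquad t_n=\widehat s+\varepsilon_n,\qquad
\phi_n=p_nf_{\widehat H,k}+(1-p_n)l,\qquad p_n=\widehat s/t_n .
\]
By compactness, it suffices to consider a further subsequence on which $(\widehat H,p_n,t_n)$ tends to some $(H,p,t)\in[H_-,H_+]\times[0,1]\times[0,\infty]$. Then $x_n=g_n/\phi_n$ tends locally uniformly on $(0,\pi]$ to $x=g/\phi$, where $\phi=pf_{H,\infty}+(1-p)l$. Both $g_n$ and $\phi_n$ lie between $c\lambda^2$ and $C/|\lambda|$, so $\av{\log x_n}$ tends to the finite limit $\av{\log x}$. The inequality $U_n(\widehat\vartheta)\le U_n(\vartheta_0)$ reads
\[
\log t_n+\frac{\av{x_n}_n}{t_n}-\av{\log x_n}\le\av1_n .
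\]
By Lemma~\ref{lem:fatou}, the right side tends to $1$ and $\liminf\av{x_n}_n\ge\av x\in(0,\infty]$. If $t$ were $0$ or $\infty$, the left side would tend to $+\infty$. Hence $0<t<\infty$ and
\[
\av{x/t-1-\log(x/t)}\le0 .
\]
This forces $x\equiv t$, that is, $\sigma_0^2f_{H_0,\infty}=(t-\varepsilon)f_{H,\infty}$. Comparing the orders at $\lambda=0$ gives $H=H_0$, and then $\lim\widehat s=t-\varepsilon=\sigma_0^2$.

\smallskip
\noindent\textbf{Step 2: the Hessian.} Write $L=\log g_{n,\vartheta}$. For $\vartheta$ near $\vartheta_0$ and every $\delta>0$, Lemma~\ref{lem:f} gives
\[
|\nabla L|^2+|\nabla^2L|\le C_\delta|\lambda|^{-\delta},\qquad g_n/g_{n,\vartheta}\le C|\lambda|^{2(H-H_0)} .
\]
So, on a fixed neighbourhood of $\vartheta_0$, we may differentiate under the integral:
\[
2\nabla^2U_n(\vartheta)=\av{\nabla^2L}+\Big\langle\frac{g_n}{g_{n,\vartheta}}\big(\nabla L\nabla L^\top-\nabla^2L\big)\Big\rangle_n ,
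\]
and both integrands are bounded by $C|\lambda|^{-r}$. Along any sequence $\vartheta_n\to\vartheta_0$ they converge locally uniformly, with $\nabla L\to\Psi$ and $g_n/g_{n,\vartheta_n}\to1$. Dominated convergence and Lemma~\ref{lem:fatou}(b) give $\nabla^2U_n(\vartheta_n)\to J$. This proves \eqref{eq:goal}.

\smallskip
\noindent\textbf{Step 3: the limit law.} At $\vartheta_0$ we have $2\nabla U_n=\av{\nabla L}-\av{\nabla L}_n$. By Lemma~\ref{lem:clt} and the Cram\'er--Wold device, $\sqrt N\nabla U_n(\vartheta_0)\to\mathcal N(0,J)$. Put $d=\widehat\vartheta-\vartheta_0$. By \eqref{eq:goal},
\[
0\ge U_n(\widehat\vartheta)-U_n(\vartheta_0)=\nabla U_n(\vartheta_0)^\top d+\tfrac12d^\top(J+o_\PP(1))d ,
\]
so $d=O_\PP(N^{-1/2})$. By \eqref{eq:interior}, $\widehat\vartheta$ is interior to $\Theta_n$ with probability tending to $1$. On that event
\[
0=\nabla U_n(\widehat\vartheta)=\nabla U_n(\vartheta_0)+(J+o_\PP(1))d ,
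\]
and therefore $\sqrt Nd\to\mathcal N(0,J^{-1})$. Finally,
\[
\log(\widehat\sigma/\sigma_0)=(\widehat H-H_0)\log(n/k)+\tfrac12\log(\widehat s/\sigma_0^2)
=(\widehat H-H_0)\log N+O_\PP(N^{-1/2}).
\]
This tends to $0$ in probability, and exponentiating gives the joint limit. \qed

\subsection{Completion of the proof}

For the pilot, Proposition~\ref{prop:det} applies with $\varepsilon=0$ and $\sqrt N\sim v_n$. Thus $v_n(\widehat H^{\mathrm{pil}}_n-H_0)$ is tight. For all real $x,y$ we have $\PP(\lceil x+\eta\rceil\ne\lceil y+\eta\rceil)\le|x-y|$. Conditioning on the data,
\[
\PP\big(\widehat h_n\ne h_n(H_0,\eta)\big)\le\EE\min\Big(1,\frac{m_n|\widehat H^{\mathrm{pil}}_n-H_0|}{H_+-H_-}\Big)\to0 .
\]
We may therefore replace $\widehat h_n$ by $h_n(H_0,\eta)$, which is independent of the data.

Given $\eta=u$, the number $h=h_n(H_0,u)$ is deterministic and equals $H_0+q_n+O(1/m_n)$. So $(h-H_0)\log n\to\delta^*$, and for $k=k_n(h)$,
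\[
N\sim n/k\sim n^{1/(2h+1)}\sim(\gamma^*n)^{1/(2H_0+1)} .
\]
It follows that $\varepsilon_n\to\gamma^*\tau^2$, $\sqrt N(h-H_0)\to\infty$ and $\log N/\log n\to1/(2H_0+1)$. Proposition~\ref{prop:det} gives the limit in Theorem~\ref{thm:clt} conditionally on $\eta=u$. That limit does not depend on $u$, and dominated convergence removes the conditioning. \qed

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Notation}

Let $M=n^{1/(2H_0+1)}$, the order of the frequency at which signal and noise balance. We move along the curve
\[
\sigma(H)=\sigma_0M^{H-H_0}\sqrt{c_{H_0}/c_H},\qquad H\in[H_-,H_+],
\]
which keeps the spectrum of the signal fixed at frequency $M$. Let $e_x\in\mathbb C^{n+1}$ have coordinates $\int_0^{j/n}e^{itx}dt$, $0\le j\le n$. By \eqref{eq:cov}, the covariance matrix of the data at $(H,\sigma(H))$ is
\[
\Sigma=\tau^2\mathrm{Id}+\int_\RR e_xe_x^*\,\rho(x)\,dx,\qquad
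\rho(x)=\frac{\sigma_0^2c_{H_0}}{2\pi}\,\frac{x^2}{n}\,\Big|\frac xM\Big|^{-1-2H}.
\]
Note that $\partial_H\rho=\psi\rho$ with $\psi(x)=-2\log|x/M|$. Let $p_H$ be the density of $\mathcal N(0,\Sigma)$. The Fisher information of this Gaussian family is
\[
\mathcal I_n(H)=\tfrac12\hs{\Sigma^{-1/2}(\partial_H\Sigma)\Sigma^{-1/2}}^2 .
\]

\subsection{Key lemma}

\begin{lemma}\label{lem:fisher}
There is $C_0>0$ such that $\mathcal I_n(H)\le C_0^2M$ for all $n\ge1$ and all $H\in[H_-,H_+]$.
\end{lemma}

\begin{proof}
Put $u_x=\rho(x)^{1/2}\Sigma^{-1/2}e_x$. Then $\int u_yu_y^*\,dy\le\mathrm{Id}$, and so
\begin{equation}\label{eq:bessel}
\int_\RR|u_x^*u_y|^2\,dy\le|u_x|^2 .
\end{equation}
Using $2\psi(x)\psi(y)\le\psi(x)^2+\psi(y)^2$ and \eqref{eq:bessel}, we get
\begin{equation}\label{eq:count}
2\mathcal I_n(H)=\iint\psi(x)\psi(y)|u_x^*u_y|^2\,dx\,dy\le\int_\RR\psi(x)^2|u_x|^2\,dx .
\end{equation}

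For $|x|>M$ we use the noise. Since $\Sigma\ge\tau^2\mathrm{Id}$ and $|e_x|^2\le4n/x^2$,
\[
|u_x|^2\le C|x/M|^{-1-2H}\le C|x/M|^{-1-2H_-}.
\]

For $0<|x|\le M$ we use the fact that the observation times lie in $[0,1]$. Fix a Schwartz function $\phi$ with $\int\phi(z)e^{itz}dz=1$ for $t\in[0,1]$. Then $e_x=\int\phi(z)e_{x+z}\,dz$, which gives
\[
|u_x|^2=\int_\RR\phi(z)\sqrt{\rho(x)/\rho(x+z)}\;u_x^*u_{x+z}\,dz .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:bessel},
\[
|u_x|^2\le\int_\RR|\phi(z)|^2\,|1+z/x|^{2H-1}\,dz .
\]
Where $|1+z/x|\ge1/2$, the last factor is at most $2+|z/x|^{H_+}$. Elsewhere $|z|\ge|x|/2$, so $|\phi(z)|^2\le C/|x|$, and that part contributes at most $C\int_0^{1/2}t^{2H-1}dt\le C$. As $M\ge1$, we conclude that
\[
|u_x|^2\le C(1+|x|^{-H_+})\le C|x/M|^{-H_+}.
\]

Inserting the two bounds in \eqref{eq:count} and setting $|x|=Mt$ gives
\[
\mathcal I_n(H)\le CM\int_0^\infty(\log t)^2\min\big(t^{-H_+},t^{-1-2H_-}\big)\,dt .
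\]
The integral is finite because $H_+<1$ and $H_->0$.
\end{proof}

\subsection{Conclusion}

Let $H_1=H_0+(C_0\sqrt M)^{-1}$ and $\sigma_1=\sigma(H_1)$. Then
\begin{equation}\label{eq:sep}
H_1-H_0=\frac{n^{-1/(4H_0+2)}}{C_0},\qquad
\sigma_1-\sigma_0\sim\frac{\sigma_0\,n^{-1/(4H_0+2)}\log n}{C_0(2H_0+1)} .
\end{equation}
In particular $(H_1,\sigma_1)\in\Theta$ for large $n$, and $n^{-1/(4H_1+2)}\sim n^{-1/(4H_0+2)}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:fisher},
\[
\|p_{H_1}-p_{H_0}\|_{L^1}\le\int_{H_0}^{H_1}\|\partial_Hp_H\|_{L^1}\,dH\le\int_{H_0}^{H_1}\sqrt{\mathcal I_n(H)}\,dH\le1 .
\]
Hence $\PP^n_{H_0,\sigma_0}(A_0)+\PP^n_{H_1,\sigma_1}(A_1)\le3/2$ for disjoint events $A_0,A_1$, and one of the two terms is at most $3/4$. By \eqref{eq:sep}, for $c$ small and $n$ large, the events
\[
A_j=\big\{|\widehat H-H_j|<c\,n^{-1/(4H_j+2)}\big\},\qquad j=0,1,
\]
are disjoint for every estimator $\widehat H$. So are the events $\{|\widehat\sigma-\sigma_j|<c\,n^{-1/(4H_j+2)}\log n\}$, for every $\widehat\sigma$. Both bounds follow. \qed

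\section{Proof of Theorem \ref{thm:fast}}\label{sec:fastproof}

Multiply $Y$ by $n^{\gamma(H_0)}$. We are then in the setting of Section~\ref{sec:outline}, with $f_H$ in place of $f_{H,k}$ and
\[
N=n,\qquad s=\nu^2n^{2\gamma(H_0)},\qquad \varepsilon_n=\tau_n^2n^{2\gamma(H_0)}\to0 .
\]
The assumptions of Section~\ref{sec:fast} replace Lemma~\ref{lem:f}, with $\alpha(H)$ in place of $2H-1$. In particular \eqref{eq:g} holds almost everywhere with $\alpha=\alpha(H_0)$. Since $g_n$ is locally Lipschitz on $(0,\pi]$, Lemmas~\ref{lem:kernel}--\ref{lem:fatou} apply.

\subsection{The Whittle estimator}

Section~\ref{sec:det} used a lower bound on $l$ only once, to get $\phi_n\ge c\lambda^2$ in Step 1. That inequality still holds, because $\widehat s\ge\sigma_-^2n^{2\gamma(H_0)-2\gamma(H_+)}\ge c\,\varepsilon_n$ keeps $p_n$ away from $0$. So $\sqrt n(\widehat\vartheta-\vartheta_0)\to\mathcal N(0,J^{-1})$, and here $(J^{-1})_{11}=2/(\av{b^2}-\av b^2)$. Part (i) follows from
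\[
\log\widehat\sigma=\tfrac12\log\widehat s+\big(\gamma(\widehat H)-\gamma(H_0)\big)\log n .
\]

\subsection{The LAN property}

Put $K(\psi)=T(g_n)^{-1/2}T(\psi g_n)T(g_n)^{-1/2}$. We claim that, for $\psi_n\to\psi$ as in Lemma~\ref{lem:clt},
\begin{equation}\label{eq:K}
\op{K(\psi_n)}=o(\sqrt n),\qquad n^{-1}\hs{K(\psi_n)}^2\to\av{\psi^2}.
\end{equation}
Let $\Pi$ be the orthogonal projection on the range of $G$. Since $G\,T(g_n)^{-1/2}$ is an isometry onto that range, $K(\psi_n)$ has the same norms as $\Pi\psi_n\Pi$. The operator $\widetilde B=g_n^{1/2}Pg_n^{-1/2}$ is an oblique projection on the same range, so $\widetilde B\Pi=\Pi$ and $(1-\Pi)\widetilde B=0$.

The function $1/g_n$ satisfies \eqref{eq:g} with $-\alpha$ in place of $\alpha$. Hence \eqref{eq:compare} holds for $\widetilde B^*\psi_n\widetilde B$, and $\hs{(1-\Pi)P}\le\hs{P-\widetilde B}=o(n^{1/4})$. Writing $\Pi\psi_n\Pi=\Pi\widetilde B^*\psi_n\widetilde B\Pi$, we get
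\[
\hs{\Pi\psi_n\Pi-P\psi_nP}\le\hs{\widetilde B^*\psi_n\widetilde B-P\psi_nP}+2\hs{(1-\Pi)P}\op{T(\psi_n)} .
\]
By \eqref{eq:white} the right side is $o(\sqrt n)$, and \eqref{eq:K} follows.

The point $(H_n,\sigma_n)$ corresponds to $s_n=\sigma_n^2n^{2\gamma(H_0)-2\gamma(H_n)}$, and $\sqrt n(s_n/\sigma_0^2-1)\to2w_2$. Take $\psi_n=\sqrt n(g_{n,(H_n,s_n)}/g_n-1)$. By the mean value theorem, $|\psi_n|\le C|\lambda|^{-r}$ for large $n$, and $\psi_n\to\psi=w_1b+2w_2$. With the standard Gaussian vector $\zeta=T(g_n)^{-1/2}Y$ and $Q=K(\psi_n)/\sqrt n$, the log-likelihood ratio is
\[
\tfrac12\zeta^\top\big(\mathrm{Id}-(\mathrm{Id}+Q)^{-1}\big)\zeta-\tfrac12\log\det(\mathrm{Id}+Q).
\]
By \eqref{eq:K}, a second-order expansion in the eigenvalues of $Q$ shows that this equals
\[
\Lambda_n(\psi_n)-\tfrac14\av{\psi^2}+o_\PP(1),\qquad
\Lambda_n(\psi):=\frac{\zeta^\top K(\psi)\zeta-\Tr K(\psi)}{2\sqrt n}.
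\]
Applied to $\psi_n-\psi$, \eqref{eq:K} gives $\Lambda_n(\psi_n)-\Lambda_n(\psi)\to0$ in $L^2$. Applied to $\psi$, with Lyapunov's theorem, it gives $\Lambda_n(\psi)\to\mathcal N(0,\av{\psi^2}/2)$. Since $\av{\psi^2}/2=w^\top\mathcal Jw$ for every $w$, part (ii) holds with $S_n=(\Lambda_n(b),\Lambda_n(2))^\top$. \qed

\end{document}
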